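\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30mm, bottom=30mm, left=27mm, right=27mm]{geometry}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim*}{Claim}

\title{Large hypergraphs without locally connected subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $r$-uniform hypergraph is locally $k$-connected if the link of each of its vertices is $k$-connected. Mader proved that $O(kn)$ edges force a $k$-connected subgraph in a graph on $n$ vertices. For the number of edges forcing a locally $k$-connected subgraph, known results only place the exponent between $r-1$ and a number which tends to $r$ as $k$ grows. We show that for fixed $r\geq 3$ and $\log n\leq k\leq n$ the answer is $\Theta(k^{1/(r-1)}n^{r-1/(r-1)})$, and we find it up to a factor $O(n^{3/k})$ for smaller $k\geq 2$. The same number of edges forces a subgraph whose links are weak expanders. In particular, the principle that every graph contains an expander of nearly the same average degree has no analogue for high-dimensional expanders.
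\end{abstract}

\section{Introduction}

A classical theorem of Mader \cite{Mader} says that every graph of average degree at least $4k$ has a $k$-connected subgraph. One can even ask for a subgraph with weak expansion properties \cite{KS,SS}, and passing to such a subgraph is the first step in many extremal arguments (see the survey \cite{Montgomery}). For $r$-uniform hypergraphs with $r\geq 3$ there is more than one notion of being well connected. Subgraphs that expand globally can be found once there are $n^{r-1+o(1)}$ edges, and they lie behind the upper bounds for tight and simplicial cycles in \cite{Letzter,ST,Tomon}. The theory of high-dimensional expanders \cite{DK,Garland,Oppenheim} rests instead on a local condition, namely that all links are well connected. Here we determine how many edges force a subgraph with well-connected vertex links.

We identify a hypergraph with its edge set. A \emph{ridge} of an $s$-uniform hypergraph is a set of $s-1$ vertices lying in some edge. For $s\geq 2$, call a non-empty $s$-uniform hypergraph $L$ \emph{$k$-connected} if every ridge lies in at least $k$ edges and the following holds: whenever $L$ is partitioned into two parts, each having a ridge which is not a ridge of the other, the parts have at least $k$ common ridges. For graphs without isolated vertices this is the usual vertex-connectivity, and for $k=1$ it is tight connectivity. The \emph{link} of a vertex $z$ in a hypergraph $H$ is $\{e\setminus\{z\}:z\in e\in H\}$. We only consider links of non-isolated vertices, and we call $H$ \emph{locally $k$-connected} if it is non-empty and all its links are $k$-connected.

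Write $g_r(n,k)$ for the largest number of edges in an $r$-uniform hypergraph on $n$ vertices with no locally $k$-connected subgraph. Estimating $g_r(n,k)$ is the local version of Mader's problem. We have not seen it posed in print, and as far as we know only the following bounds were available. Taking all edges that meet a fixed set of $k-1$ vertices in exactly one point gives $g_r(n,k)=\Omega(kn^{r-1})$ for $2\leq k\leq n/2$. The links of a triangulated sphere are cycles, so $g_3(n,2)=O(n^{5/2})$ by a theorem of Brown, Erd\H{o}s and S\'os \cite{BES} (see \cite{KPTZ,Sankar} for other surfaces). Their averaging argument, combined with Mader's theorem, gives $g_3(n,k)=O(n^{3-1/k})$ for fixed $k$. In general, the theorem of Erd\H{o}s \cite{Erdos} on complete $r$-partite hypergraphs gives $g_r(n,k)=O(n^{r-1/k^{r-1}})$. For large $k$ these bounds leave almost the whole range of exponents between $r-1$ and $r$. Our main theorem closes this gap. (All logarithms are to base $2$.)

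\begin{theorem}\label{thm_main}
For each $r\geq 3$ there are $c,C>0$ such that, for all $n\geq r$ and $2\leq k\leq n$,
\[
c\,k^{\frac1{r-1}}\,n^{r-\frac1{r-1}-\frac3k}\;\leq\; g_r(n,k)\;\leq\; C\,k^{\frac1{r-1}}\,n^{r-\frac1{r-1}}.
\]
Hence $g_r(n,k)=\Theta\big(k^{1/(r-1)}n^{r-1/(r-1)}\big)$ for $\log n\leq k\leq n$.
\end{theorem}

The upper bound holds in a stronger form. Given positive weights $w(v)$ on the vertices, put $w(A)=\prod_{v\in A}w(v)$ for a set $A$ of vertices, and $w(L)=\sum_{A\in L}w(A)$ for a family $L$ of such sets. We call a hypergraph $L$ an \emph{$\varepsilon$-expander} with respect to $w$ if $w(L_0)\geq\varepsilon\min\{w(L_1),w(L_2)\}$ for every partition $L=L_0\cup L_1\cup L_2$ in which $L_1$ and $L_2$ have no common ridge. For graphs and $\varepsilon\leq 1$ this says, up to a constant factor, that the conductance is at least $\varepsilon$.

\begin{theorem}\label{thm_expander}
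For each $r\geq 3$ there is $C>0$ such that the following holds for all positive integers $n$ and $k$. Every $r$-uniform hypergraph with $n$ vertices and at least $Ck^{1/(r-1)}n^{r-1/(r-1)}$ edges has a locally $k$-connected subgraph $G$. Moreover, $G$ and a weighting $w$ of the vertices can be chosen so that every link of $G$ is a $\frac{1}{2r\log n}$-expander with respect to $w$.
\end{theorem}

The lower bound also holds in a stronger form: our hypergraphs have no non-empty subgraph in which every ridge lies in at least $k$ edges and every link is merely $1$-connected. The links of a local spectral expander \cite{DK,Oppenheim} are $1$-connected, however small the spectral gap is. So there are hypergraphs with $\Omega(n^{r-1/(r-1)-3/k})$ edges that contain no local spectral expander in which every ridge lies in at least $k$ edges.

Our construction uses the idea behind B.~Janzer's hypergraphs without tight cycles \cite{Janzer}. He builds a partite hypergraph out of pieces in such a way that a tight cycle is confined to one piece. Short cycles are then excluded because the pieces are locally sparse, and long cycles because a piece has too few vertices in one class $Z$. We confine each link to one piece. Local sparseness then forces a locally $k$-connected subgraph to use many vertices of $Z$, and $Z$ is too small to supply them. The gain in \cite{Janzer} is roughly logarithmic because the girth of a graph with large degrees is at most logarithmic. Ours is polynomial because the smallest subgraph of large minimum degree can have polynomial size.\medskip

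Theorem \ref{thm_main} does not give the exact exponent for any fixed $k$. Also, when $r\geq 4$ it is natural to impose connectivity on the links of larger sets too. Our lower bound still applies to that problem, but our upper bound does not.

\begin{question}
Let $r\geq 4$ and $k\geq\log n$. How many edges in an $r$-uniform hypergraph on $n$ vertices force a non-empty subgraph $G$ such that $\{e\setminus A:A\subseteq e\in G\}$ is empty or $k$-connected whenever $1\leq |A|\leq r-2$?
\end{question}

\section{Proofs of our results}

We begin with the construction. Let $Z$ and $X$ be disjoint sets of size $m$, and let $\chi\colon Z\times X\to\mathbb Z_q$ be an edge-colouring of the complete bipartite graph between them. We regard a non-empty set $F\subseteq Z\times X$ as a graph without isolated vertices, and call it \emph{consistent} if any two of its edges with a common endpoint in $Z$ have the same colour. We say that $\chi$ is \emph{$(k,\gamma)$-sparse} if the following holds for every real $D\geq k$: a consistent graph whose vertices in $Z$ have degree at least $k$, and whose vertices in $X$ have degree at least $D$, has more than $\gamma D$ vertices in $Z$. This property takes the place of large girth in \cite{Janzer}.

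\begin{lemma}\label{lemma_construction}
Let $r\geq 3$, and suppose that $\chi$ is $(k,\gamma)$-sparse, where $\gamma\geq 1$ and $k\gamma^{r-1}\geq m$. Then there is an $r$-uniform hypergraph with $rm$ vertices and at least $m^r/q$ edges which has no non-empty subgraph in which every ridge lies in at least $k$ edges and every link is $1$-connected.
\end{lemma}

\begin{proof}
Let $X_1,\dots,X_{r-1}$ be disjoint copies of $X$. For $h\in\mathbb Z_q$ put
\[
H_h=\Big\{\{z,x_1,\dots,x_{r-1}\}: z\in Z,\ x_i\in X_i\text{ for all }i,\ \sum_{i=1}^{r-1}\chi(z,x_i)=h\Big\}.
\]
These $q$ hypergraphs partition the complete $r$-partite hypergraph with classes $Z,X_1,\dots,X_{r-1}$, so some $H_h$ has at least $m^r/q$ edges. Suppose that it has a subgraph $G$ of the forbidden kind.

To an edge $\{x_1,\dots,x_{r-1}\}$ in the link of $z\in Z$ in $G$ we assign the vector $(\chi(z,x_i))_{i=1}^{r-1}$. If two edges of this link share a ridge, then their vectors agree in $r-2$ coordinates and have the same sum, so they are equal. As the link is $1$-connected, all its edges have the same vector. Thus, for each $i$, the pairs $(z,x)\in Z\times X_i$ which lie in an edge of $G$ form a consistent graph.

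Let $0\leq j\leq r-1$, and let $A=\{x_1,\dots,x_j\}$, with $x_i\in X_i$, be contained in an edge of $G$. Write $Z(A)$ for the set of $z\in Z$ such that $A\cup\{z\}$ is contained in an edge of $G$. We show by downward induction on $j$ that
\[
|Z(A)|\geq k\gamma^{r-1-j},\qquad\text{with strict inequality if }j<r-1.
\]
For $j=r-1$ this holds because $A$ is a ridge. For $j<r-1$, let $F$ consist of the pairs $(z,x)\in Z\times X_{j+1}$ such that $A\cup\{z,x\}$ is contained in an edge of $G$. Then $F$ is consistent, and its vertex set in $Z$ is $Z(A)$. Each $z\in Z(A)$ has degree at least $k$ in $F$: take an edge containing $A\cup\{z\}$, and note that the ridge obtained by removing its vertex in $X_{j+1}$ lies in at least $k$ edges. Each vertex $x\in X_{j+1}$ of $F$ has degree $|Z(A\cup\{x\})|$, which is at least $D=k\gamma^{r-2-j}\geq k$ by induction. Since $\chi$ is $(k,\gamma)$-sparse, $|Z(A)|>\gamma D$, as required.

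Taking $A=\emptyset$, we find that $G$ uses more than $k\gamma^{r-1}\geq m$ vertices of $Z$. This is impossible, as $|Z|=m$.
\end{proof}

Sparse colourings are closely related to list-decodable codes, the codewords being the vectors $(\chi(z,x))_{z\in Z}$. The next lemma is proved by the usual union bound for random codes (see, for example, \cite{Elias}).

\begin{lemma}\label{lemma_random}
Let $k,q,m$ be positive integers with $q\leq m$, and let $\gamma=q/(40m^{3/k})$. Then there is a $(k,\gamma)$-sparse colouring $\chi\colon Z\times X\to\mathbb Z_q$.
\end{lemma}

\begin{proof}
Choose the colours uniformly and independently. Suppose that a consistent graph $F$ violates the definition for some $D\geq k$, and that it has $\ell$ edges, $t$ vertices in $Z$ and $u$ vertices in $X$. Then $t\leq \ell/k$, $u\leq \ell/D$ and $t\leq\gamma D$, so
\begin{equation}\label{eq_bad}
t\leq \ell/k,\qquad u\leq \ell/k,\qquad tu\leq\gamma \ell.
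\end{equation}
For $\ell,t,u$ satisfying \eqref{eq_bad}, the number of graphs with these parameters is at most $m^{t+u}\binom{tu}{\ell}\leq m^{t+u}(3\gamma)^\ell$. Each of them is consistent with probability $q^{t-\ell}\leq m^tq^{-\ell}$. Given $\ell$, there are at most $\ell^2\leq 4^\ell$ choices for $(t,u)$. Hence the probability that $\chi$ is not $(k,\gamma)$-sparse is at most
\[
\sum_{\ell\geq1}4^\ell m^{3\ell/k}\Big(\frac{3\gamma}{q}\Big)^\ell=\sum_{\ell\geq1}\Big(\frac{3}{10}\Big)^\ell<1.\qedhere
\]
\end{proof}

We now turn to the upper bound, which needs two simple lemmas. The first is a hypergraph version of the regularisation argument of Erd\H{o}s and Simonovits \cite{ES}.

\begin{lemma}\label{lemma_regular}
Let $r\geq 3$ and $\alpha=r-1/(r-1)$. There is $B=B(r)\geq 1$ such that, for all $K>0$, every $r$-uniform hypergraph with $n$ vertices and at least $Kn^\alpha$ edges has a subgraph with $m\geq 1$ vertices, $N\geq Km^\alpha/2$ edges and maximum degree at most $BN/m$.
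\end{lemma}

\begin{proof}
As $\alpha>r-1$, we can fix $\eta>0$ such that $1/\eta$ is an integer and $(r\eta)^\alpha<\frac12(\eta/2)^{r-1}$. Choose a non-empty vertex set $U$ for which the number of edges inside $U$, divided by $|U|^\alpha$, is as large as possible. Restrict the hypergraph to $U$, and suppose that it now has $m$ vertices and $N_0\geq Km^\alpha$ edges. Let $S$ be the set of vertices of degree more than $rN_0/(\eta m)$, so that $|S|<\eta m$.

Suppose that more than $N_0/2$ edges meet $S$. Then $\eta m>|S|\geq1$, so $U\setminus S$ can be split into at most $2/\eta$ parts of size at most $\eta m$. Every edge meeting $S$ lies in the union of $S$ and at most $r-1$ parts. So some set of at most $r\eta m$ vertices spans at least $\frac12(\eta/2)^{r-1}N_0>(r\eta)^\alpha N_0$ edges, contradicting the choice of $U$. Therefore deleting the edges that meet $S$ leaves a suitable subgraph on the vertex set $U$, with $B=2r/\eta$.
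\end{proof}

Write $\partial L$ for the set of ridges of a hypergraph $L$. Given vertex weights $w$, the \emph{weighted degree} of a ridge $R$ in $L$ is the sum of $w(v)$ over all $v$ with $R\cup\{v\}\in L$.

\begin{lemma}\label{lemma_weight}
Let $L$ be a non-empty $s$-uniform hypergraph with vertex weights in $[1,W]$, and let $b>0$. Then $w(L)\geq b^s/s!$ in each of the following cases.
\begin{enumerate}[(i)]
\item Some $j\geq 0$ ridges, but not all of them, are declared exceptional, and every other ridge has weighted degree at least $b+jW$.
\item $w(L)\geq b\,w(\partial L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), fix a non-exceptional ridge $R_1=\{u_2,\dots,u_s\}$. For $i=1,\dots,s$ in turn, choose a vertex $v_i$ such that $R_i\cup\{v_i\}\in L$ and, if $i<s$, the ridge $R_{i+1}=(R_i\cup\{v_i\})\setminus\{u_{i+1}\}$ is not exceptional. The second requirement rules out at most $j$ vertices, so at each step the available vertices have total weight at least $b$. Thus the sum of $w(v_1)\cdots w(v_s)$ over all possible sequences is at least $b^s$. Each set $\{v_1,\dots,v_s\}$ is an edge of $L$, and each edge arises from at most $s!$ sequences.

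For (ii), as long as some ridge has weighted degree less than $b$, delete all edges containing it. Each such step strictly increases $w(L)-b\,w(\partial L)$, which is non-negative at the start. So we end with a non-empty hypergraph, to which (i) applies with $j=0$.
\end{proof}

The proof of Theorem \ref{thm_expander} goes as follows. If a link splits into two poorly connected parts, we keep just one of them, chosen at random. To compensate we increase the weight of the vertex, in the spirit of Zykov symmetrisation \cite{Zykov}. A potential function ensures that the weighted degrees stay large while the weights stay bounded. Its last term plays the role of the additive constant in Mader's proof \cite{Mader}, and its logarithmic factor is modelled on the usual way of extracting expanders from graphs \cite{KS,SS}.

\begin{proof}[Proof of Theorem \ref{thm_expander}]
By Lemma \ref{lemma_regular} we can pass to a subgraph $H$ on a vertex set $V$ of size $m\leq n$, with $N\geq \frac C2k^{1/(r-1)}m^{r-1/(r-1)}$ edges and maximum degree at most $\Delta=BN/m$. Put
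\[
\varepsilon=\frac1{2r\log n},\qquad a=\frac{N}{8m^{r-1}},\qquad b=\frac a{2r},\qquad \beta=\frac{b^{r-1}}{(r-1)!},\qquad M=2r\Delta,\qquad W=\frac{4M}{\beta}.
\]
Then $\frac{C}{16}(km^{r-2})^{1/(r-1)}\leq a\leq m$, and $W=B'(m/a)^{r-2}$ for some $B'\geq 1$ depending only on $r$. Taking $C=32B'$, we get $1\leq W\leq (m/k)^{(r-2)/(r-1)}$, and hence
\begin{equation}\label{eq_parameters}
W\leq n,\qquad kW\leq a/2,\qquad kW^{r-1}\leq m^{r-2}.
\end{equation}

Let $\sigma=2akW^{r-2}$. For $G\subseteq H$ and $w\colon V\to[1,W]$, define
\[
\Psi(G,w)=\sum_{e\in G}w(e)\big(1+2\varepsilon\log w(e)\big)-\frac1M\sum_{\{e,f\}}w(e)w(f)-2a\,w(\partial G)+\sigma\sum_{v\in V}w(v),
\]
where the second sum is over unordered pairs of distinct edges of $G$ that intersect. Since $1\leq w(e)\leq n^r$, the factor $1+2\varepsilon\log w(e)$ lies in $[1,2]$. So deleting a set $E$ of edges lowers the first term of $\Psi$ by at most $2w(E)$, and does not lower the other three terms (taken with their signs).

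Choose $(G,w)$ to maximise $\Psi$, which is possible by compactness, and subject to this let $G$ have as few edges as possible. For $H$ with all weights equal to $1$, the value of $\Psi$ is at least
\[
N-\frac{Nr\Delta}{2M}-2am^{r-1}=\frac N2.
\]
For the empty hypergraph with any weights it is at most $\sigma mW\leq 2am^{r-1}=N/4$, by \eqref{eq_parameters}. Thus $G$ is non-empty.

If a ridge $R$ of $G$ has weighted degree $d$, then deleting all edges containing $R$ changes $\Psi$ by at least $2(a-d)w(R)$. Therefore
\begin{equation}\label{eq_ridge}
\text{every ridge of $G$ has weighted degree at least $a$.}
\end{equation}
By \eqref{eq_parameters}, every ridge of $G$ lies in at least $a/W\geq 2k$ edges. The same two statements hold for the ridges of every link of $G$.

Fix a non-isolated vertex $z$ of $G$, and let $L$ be its link. The edges containing $z$ have total weight $\mu=w(z)w(L)$. There are at least two of them, so the lightest one $e$ satisfies $w(e)\leq\mu/2$. Deleting $e$ changes $\Psi$ by at least $w(e)\big(\frac{\mu}{2M}-2\big)$, and so
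\begin{equation}\label{eq_vertex}
w(z)w(L)\leq 4M.
\end{equation}

\begin{claim*}
Let $L=L_0\cup L_1\cup L_2$ be a partition in which $L_1$ and $L_2$ have fewer than $k$ common ridges and $w(L_1),w(L_2)\geq\beta$. Then $w(L_0)>\varepsilon\min\{w(L_1),w(L_2)\}$.
\end{claim*}

Suppose that this fails. Let $G_0$ be obtained from $G$ by deleting the edges $A\cup\{z\}$ with $A\in L_0$. Then
\begin{equation}\label{eq_loss}
\Psi(G_0,w)\geq\Psi(G,w)-2\varepsilon\, w(z)\min\{w(L_1),w(L_2)\}.
\end{equation}
For $i=1,2$, put $p_i=w(L_i)/(w(L_1)+w(L_2))$. Let $G_i$ be obtained from $G_0$ by deleting the edges $A\cup\{z\}$ with $A\in L_{3-i}$, and let $w_i$ agree with $w$ except that $w_i(z)=w(z)/p_i$. These weights are allowed, since \eqref{eq_vertex} gives
\[
1\leq w_i(z)\leq\frac{w(z)w(L)}{w(L_i)}\leq \frac{4M}{\beta}=W.
\]
Now replace $(G_0,w)$ by $(G_i,w_i)$, where $i$ is chosen with probability $p_i$. Counting a deleted edge as having weight zero, the expected new weight of each edge of $G_0$ equals its old weight. We consider the four terms of $\Psi$ in turn.

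The expected increase in the first term is
\[
2\varepsilon\, w(z)\sum_{i=1}^2w(L_i)\log(1/p_i)\geq 2\varepsilon\, w(z)\min\{w(L_1),w(L_2)\},
\]
because one of $p_1,p_2$ is at most $1/2$.

The sum in the second term does not increase in expectation. Indeed, a pair $\{e,f\}$ in which at most one edge contains $z$ keeps its expected contribution. The remaining pairs contribute
\[
\frac12\Big(\sum_{e\ni z}w(e)\Big)^2-\frac12\sum_{e\ni z}w(e)^2.
\]
Here $\sum_{e\ni z}w(e)$ is unchanged in both outcomes, by the choice of $p_i$, and $\sum_{e\ni z}w(e)^2$ does not decrease in expectation, by convexity.

In the third term, a ridge not containing $z$ either keeps its weight or disappears. The expected contribution of a ridge $R\ni z$ to the total weight of the ridges is $2w(R)$ if $R\setminus\{z\}$ is a common ridge of $L_1$ and $L_2$, and $w(R)$ otherwise. So the expected loss in this term is at most $2a\cdot kW^{r-2}w(z)=\sigma w(z)$.

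Finally, the expected new weight of $z$ is $2w(z)$, so the expected gain in the fourth term is $\sigma w(z)$.

Together with \eqref{eq_loss}, these estimates show that $\Psi(G_i,w_i)\geq\Psi(G,w)$ for some $i\in\{1,2\}$. As $G_i$ has fewer edges than $G$, this contradicts the choice of $(G,w)$ and proves the claim.\medskip

We now check that $L$ is $k$-connected. We already know that each of its ridges lies in at least $k$ edges. Suppose that $L$ is partitioned into $L_1$ and $L_2$, each having a ridge which is not a ridge of the other, and that there are $j<k$ common ridges. Declare the common ridges exceptional. By \eqref{eq_ridge} and \eqref{eq_parameters}, every other ridge of $L_i$ has weighted degree at least $a\geq b+jW$ in $L_i$. So $w(L_1),w(L_2)\geq\beta$ by Lemma \ref{lemma_weight}(i), which contradicts the claim with $L_0=\emptyset$.

It remains to check that $L$ is an $\varepsilon$-expander. Suppose that $L=L_0\cup L_1\cup L_2$ is a partition in which $L_1$ and $L_2$ have no common ridge and $w(L_0)<\varepsilon\min\{w(L_1),w(L_2)\}$. Then $L_1$ and $L_2$ are non-empty. For $i=1,2$, every edge of $L$ containing a ridge of $L_i$ belongs to $L_0\cup L_i$. Each edge of $L$ contains $r-1$ ridges, so \eqref{eq_ridge} gives
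\[
a\,w(\partial L_i)\leq (r-1)\big(w(L_0)+w(L_i)\big)\leq 2r\,w(L_i).
\]
Thus $w(L_1),w(L_2)\geq\beta$ by Lemma \ref{lemma_weight}(ii), again contradicting the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The upper bound follows from Theorem \ref{thm_expander}. For the lower bound, let $m=\lfloor n/r\rfloor\geq n/(2r)$. If $k>m$, take the complete $r$-partite hypergraph with classes of size $m$. Each of its ridges lies in fewer than $k$ edges, and it has $m^r$ edges, which is enough since $k\leq n$.

So assume that $k\leq m$, and put
\[
q=\big\lceil 40\,m^{3/k}(m/k)^{1/(r-1)}\big\rceil.
\]
We claim that $g_r(n,k)\geq m^r/q$. If $q\leq m$, then Lemma \ref{lemma_random} gives a $(k,\gamma)$-sparse colouring with $\gamma\geq (m/k)^{1/(r-1)}\geq 1$, and we apply Lemma \ref{lemma_construction}. The resulting hypergraph has no locally $k$-connected subgraph, since in such a subgraph every ridge lies in at least $k$ edges and every link is $1$-connected. If $q>m$, take the complete $r$-partite hypergraph with one class of size $1$ and the others of size $m$. It has $m^{r-1}\geq m^r/q$ edges, and each edge contains a ridge lying in no other edge, so it has no locally $k$-connected subgraph for $k\geq 2$. In both cases,
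\[
g_r(n,k)\geq\frac{m^r}{q}\geq\frac1{80}\,k^{\frac1{r-1}}\,m^{r-\frac1{r-1}-\frac3k}\geq\frac{1}{80(2r)^r}\,k^{\frac1{r-1}}\,n^{r-\frac1{r-1}-\frac3k}.
\]
The last statement of the theorem holds because $n^{3/k}\leq 8$ when $k\geq\log n$.
\end{proof}

\end{document}
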